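# Exact limits on probe–pump state transfer in cavity electromagnetically induced transparency: Effects of a finite number of atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three-level Λ atoms in a driven two-mode cavity can move squeezing from a probe field to a pump field. Existing treatments linearize the fluctuations of a large ensemble of identical atoms. We solve the problem for narrowband light without linearization, for any number of atoms $N\ge1$ and arbitrary couplings. We prove that the system acts on every input state, Gaussian or not, as a passive lossy beam splitter, and we find its best possible transfer efficiency. In the resonant configuration studied so far, the transfer cannot approach completeness at fixed $N$, however large the cooperation parameter $C$. For a good cavity its exact optimum is $(1+1/N+1/2C)^{-2}$. Tuning the cavity to a dressed-state sideband raises the optimum to $(1+1/2C)^{-2}$, even for one atom, and no choice of detunings or drive strengths at two-photon resonance does better.

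## I. Introduction

In electromagnetically induced transparency (EIT), two fields in two-photon resonance drive Λ atoms into a dark state, after which the mean fields are no longer absorbed [1]. The quantum fluctuations of the light can still be strongly modified. Barberis-Blostein [2] showed that in a resonant two-mode cavity the squeezing of the probe field reappears in the pump field. In his calculation the transfer becomes complete for equal Rabi frequencies and a large cooperation parameter.

A similar exchange was then found in free propagation [3], and the cavity calculation was extended to atomic detuning and ground-state decoherence [4]. Dantan [5] explained the effect as a swap caused by the different reflection phases of two combinations of the cavity modes. He obtained its efficiency and bandwidth, and found numerically that balanced Rabi frequencies work best. These cavity treatments assume identical atoms and linearize about the mean values. Quantization of the control field matters in other settings, such as vacuum-induced transparency [6,7], and few-atom effects on the cavity EIT linewidth have also been studied [8]. To our knowledge, the probe–pump transfer has not been determined beyond linearization.

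Here we determine it for narrowband light in an arbitrary quantum state. The atoms may all have different couplings, so they need not lie within a wavelength as assumed in Ref. [2]. We find a loss mechanism that linearization misses, calculate the sharp limit that it imposes on the resonant configuration, and show how to remove it. The resulting efficiency is optimal within the model.

Section II sets up the equations and their exact scattering matrix. Section III states and analyzes the results, and Section IV gives the conclusions. The longer proofs are in the appendices.

## II. Equations for the cavity output field

The cavity has a pump mode ($k=1$) and a probe mode ($k=2$). Mode $k$ decays through its own port with amplitude rate $\kappa_k>0$. It couples with strength $g_{kj}\neq0$ to the transition $|k\rangle\leftrightarrow|e\rangle$ of atom $j=1,\dots,N$. Two coherent carriers in two-photon resonance would produce amplitudes $\alpha_k>0$ in the empty cavity. We write the mode operators as $\alpha_k+a_k$ and set $\alpha^2=\alpha_1^2+\alpha_2^2$. In the frame of the carriers, with $\hbar=1$ and $\sigma^j_{xy}=|x\rangle\langle y|_j$,

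$$
H=\sum_k\delta_ka_k^\dagger a_k+\sum_j\Delta_j\sigma^j_{ee}+\sum_{k,j}\left[g_{kj}(\alpha_k+a_k)\sigma^j_{ek}+{\rm H.c.}\right].\tag{1}
$$

The jump operators are $L_k=\sqrt{2\kappa_k}\,a_k$ and $L_{kj}=\sqrt{\Gamma_{kj}}\,\sigma^j_{ke}$, with $\Gamma_{kj}>0$. As in Ref. [2], there is no ground-state decoherence. With $\Gamma_j=(\Gamma_{1j}+\Gamma_{2j})/2$, the master equation is

$$
\dot\rho=\mathcal L\rho=-K\rho-\rho K^\dagger+\sum_LL\rho L^\dagger,\qquad K=M+iH,\qquad M=\sum_k\kappa_ka_k^\dagger a_k+\sum_j\Gamma_j\sigma^j_{ee}.\tag{2}
$$

After subtraction of the carriers, the outside fields obey $a_k^{\rm out}=a_k^{\rm in}+L_k$ [9].

Each atom has its own Rabi frequency $\Omega_j=(\sum_k|g_{kj}|^2\alpha_k^2)^{1/2}$ and its own normalized bright and dark states,

$$
|B_j\rangle\propto g_{1j}^*\alpha_1|1\rangle+g_{2j}^*\alpha_2|2\rangle,\qquad |D_j\rangle\propto g_{2j}\alpha_2|1\rangle-g_{1j}\alpha_1|2\rangle .
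$$

With a suitable phase of $|D_j\rangle$, the interaction in Eq. (1) equals

$$
\sum_j\left[c_j\,b\,\sigma^j_{eD}+(\Omega_j+d_j)\,\sigma^j_{eB}+{\rm H.c.}\right],\tag{3}
$$

where

$$
b=u_1a_1+u_2a_2,\qquad (u_1,u_2)=\frac{(\alpha_2,-\alpha_1)}{\alpha},\qquad c_j=\frac{|g_{1j}g_{2j}|\alpha}{\Omega_j},\qquad d_j=\sum_k\frac{|g_{kj}|^2\alpha_k}{\Omega_j}a_k .
$$

Thus all dark atoms couple to the same combination $b$ of the modes, wherever they are located.

Let $|O\rangle$ be the state with all atoms dark and both $a_k$ in vacuum, and let $P=|O\rangle\langle O|$. This state is annihilated by $K$, $K^\dagger$ and every jump operator. From now on "photon" means an excitation of the $a_k$.

The interaction is linear in $a_k,a_k^\dagger$ with bounded atomic coefficients, so damping dominates at large photon number. Consequently $K$ has compact resolvent, and finite photon-number moments stay bounded under $e^{\mathcal Lt}$. For the same reason, the resolvent of $K$ and $e^{-K^\dagger t}$ preserve the vectors whose moments are all finite. We apply unbounded operators only to such vectors and to states built from them.

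For real $\omega$, the operator $K-i\omega$ is invertible on the complement of $|O\rangle$. A null vector $\psi$ would have $\langle\psi|M|\psi\rangle=0$, hence no photons and no excited atoms. The mutually orthogonal vectors $\Omega_j\sigma^j_{eB}\psi$ would then have to vanish, giving $\psi\propto|O\rangle$. We can therefore define

$$
S_{kk'}(\omega)=\delta_{kk'}-\langle O|L_k(K-i\omega)^{-1}L_{k'}^\dagger|O\rangle .\tag{4}
$$

This matrix is a contraction. Indeed, for $\beta\in\mathbb C^2$ and $\psi=-(K-i\omega)^{-1}\sum_k\beta_kL_k^\dagger|O\rangle$,

$$
|\beta|^2-|S\beta|^2=2\langle\psi|M|\psi\rangle-\sum_k|\langle O|L_k|\psi\rangle|^2\ge0 .
$$

Next put $\lambda_k=\kappa_k+i(\delta_k-\omega)$ and $|v\rangle=\sum_jc_j\sigma^j_{eD}|O\rangle$. Equation (3) gives

$$
(K-i\omega)a_k^\dagger|O\rangle=\lambda_ka_k^\dagger|O\rangle+iu_k|v\rangle .
$$

Let $A$ be the block of $K-i\omega$ on the complement of $|O\rangle$, $a_1^\dagger|O\rangle$ and $a_2^\dagger|O\rangle$. It is invertible by the argument above. Eliminating it leaves the $2\times2$ matrix ${\rm diag}(\lambda_1,\lambda_2)+\chi\,uu^T$, where $\chi=\langle v|A^{-1}|v\rangle$. Hence

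$$
S_{12}=S_{21}=\frac{2\sqrt{\kappa_1\kappa_2}\,u_1u_2\,\chi}{\lambda_1\lambda_2\left[1+\chi\,(u_1^2/\lambda_1+u_2^2/\lambda_2)\right]} .\tag{5}
$$

No approximation has been made. The atoms enter only through the scalar $\chi$.

## III. Results and analysis

### A. General results

Equation (4) is the linear response of the mean field. In a nonlinear system this need not determine the output state. Our first result shows that for narrowband light it does.

Take a time window $[0,T]$ and finitely many distinct multiples $\nu_l$ of $2\pi/T$, with $\nu_l\to\omega_l$ as $T\to\infty$. The limits may coincide, which allows for shaped pulses. Define the modes

$$
a^{\rm in,out}_{kl}=T^{-1/2}\int_0^Te^{i\nu_lt}\,a_k^{\rm in,out}(t)\,dt .
$$

**Result 1.** *Let the system start in $|O\rangle$. Let the modes $a^{\rm in}_{kl}$ be in any fixed state, possibly entangled with a reference, and let all other input modes be in vacuum. As $T\to\infty$, the joint state of the reference and the modes $a^{\rm out}_{kl}$ converges in trace norm to that produced by*

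$$
\mathbf a_l^{\rm out}=S(\omega_l)\,\mathbf a_l^{\rm in}+\left[1-S(\omega_l)S(\omega_l)^\dagger\right]^{1/2}\mathbf f_l ,\tag{6}
$$

*where $\mathbf a_l=(a_{1l},a_{2l})^T$ and the $\mathbf f_l$ are independent vacuum modes.*

The proof is in Appendix B. It uses the fact, proved in Appendix A, that every state relaxes to $|O\rangle$.

When the pump input carries only its coherent carrier, the pump output is therefore the probe input attenuated with transmissivity

$$
\eta=|S_{12}(\omega)|^2,
$$

up to a phase and with no excess noise. This one number governs the transfer of squeezed states, Fock states and entanglement alike. To state its optimum, define

$$
\chi_0=\sum_j\frac{c_j^2}{\Gamma_j},\qquad C_k=\frac{\chi_0u_k^2}{\kappa_k}=\sum_j\frac{|g_{kj}\langle k|D_j\rangle|^2}{\kappa_k\Gamma_j},\qquad C_{\min}=\min(C_1,C_2).
$$

**Result 2.** *Fix any $N\ge1$, the couplings, the decay rates and the ratio $\alpha_1/\alpha_2$. The supremum of $\eta$ over $\alpha$, $\omega$ and the detunings $\delta_k,\Delta_j$ is*

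$$
\eta_{\rm opt}=\begin{cases}\dfrac{4C_1C_2}{(1+C_1+C_2)^2},&|C_1-C_2|\le1,\\[3mm] \dfrac{C_{\min}}{1+C_{\min}},&|C_1-C_2|\ge1 .\end{cases}\tag{7}
$$

These two expressions are familiar from linear models of frequency converters [10] and memories [11]. What is new is that they are the exact optimum of the nonlinear model (1) for every $N$.

To prove the upper bound, let $\phi=A^{-1}v$. Then ${\rm Re}\,\chi=\langle\phi|M|\phi\rangle$, and the Cauchy–Schwarz inequality gives

$$
|\chi|^2=|\langle v|\phi\rangle|^2\le\chi_0\,{\rm Re}\,\chi .\tag{8}
$$

So either $\chi=\eta=0$ or ${\rm Re}(1/\chi)\ge1/\chi_0$. In Eq. (5), we bound $|1/\chi+\sum_ku_k^2/\lambda_k|$ from below by its real part and obtain

$$
\eta\le\frac{4X_1X_2}{(1+X_1+X_2)^2},\qquad X_k=\frac{C_k\kappa_k^2}{|\lambda_k|^2}\in(0,C_k].\tag{9}
$$

The right side grows when $X_1$ and $X_2$ are scaled up together. At fixed $X_1$ it increases until $X_2=1+X_1$, where it takes its maximum $X_1/(1+X_1)$. The same holds with the indices exchanged. Its maximum over the allowed rectangle is therefore Eq. (7). Appendix C constructs parameters that approach this value.

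We now turn to identical atoms, with $|g_{kj}|=g$, $\kappa_k=\kappa$, $\Gamma_j=\Gamma$, $\Delta_j=0$ and $\delta_k=\delta$. Put

$$
\Omega=g\alpha,\qquad G^2=Ng^2,\qquad C=\frac{G^2}{2\kappa\Gamma},\qquad \mu_n=n(\kappa+i\delta)-i\omega .
$$

The model of Ref. [2] is the case $\delta=0$, with cavity decay rate $\gamma=2\kappa$ and the same $C$.

Here $c_j=g$ and $d_j=gd$, where $d$ is the mode orthogonal to $b$. Starting from $|v\rangle$, the operator $A$ reaches only three families of states. In $|e,n\rangle$ and $|B,n\rangle$, one atom, shared symmetrically, is excited or bright. In $|b,n\rangle$, all atoms are dark and mode $b$ holds one photon. In each case mode $d$ holds $n$ photons.

The diagonal elements of $K-i\omega$ in these states are $\Gamma+\mu_n$, $\mu_n$ and $\mu_{n+1}$, respectively. The Hamiltonian connects $|e,n\rangle$ to $|b,n\rangle$, $|B,n\rangle$ and $|B,n+1\rangle$ with strengths $G$, $\Omega$ and $g\sqrt{n+1}$. These connections form a tree, so for $\omega\ne0$ successive elimination gives a continued fraction:

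$$
\chi=\frac{G^2}{\Gamma+\mu_0+\Omega^2/\mu_0+\Sigma_1},\qquad
\Sigma_n=\frac{ng^2}{\mu_n+\Omega^2/Z_n},\qquad
Z_n=\Gamma+\mu_n+\frac{G^2}{\mu_{n+1}}+\Sigma_{n+1}.\tag{10}
$$

Its convergence is shown in Appendix D. Equation (5) becomes

$$
\eta=\frac{4u_1^2u_2^2\,\kappa^2G^4}{|\mu_1|^4\,|Z|^2},\qquad Z=\Gamma+\mu_0+\frac{\Omega^2}{\mu_0}+\frac{G^2}{\mu_1}+\Sigma_1 .\tag{11}
$$

At $\omega=0$ one has $A^{-1}v\propto|B,0\rangle$, so $\chi=\eta=0$.

**Result 3.** *In the resonant configuration $\delta=0$, all parameter values give $\eta\le(1+1/2N)^{-2}$. If $N\Gamma\ge4\kappa$, the exact optimum is*

$$
\sup_{\alpha_1,\alpha_2,\omega}\eta=\left(1+\frac1N+\frac1{2C}\right)^{-2}.\tag{12}
$$

*In the sideband configuration $\delta=\omega=\Omega$ with $\alpha_1=\alpha_2$, all parameter values give*

$$
\eta\ge\left[1+\frac1{2C}+\frac1{\alpha^2}\left(\frac1N+\frac{\kappa(\Gamma+\kappa)}{G^2}+\frac\kappa\Omega\right)\right]^{-2}.\tag{13}
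$$

The proof is in Appendix D. For $\alpha\to\infty$, the right side of Eq. (13) tends to $(1+1/2C)^{-2}$. Since $X_1+X_2\le C_1+C_2=2C$, Eq. (9) shows that no detunings or carrier amplitudes can exceed this value.

### B. Analysis

We first compare with the known spectra. Take $\delta=0$, so that $S(-\omega)=S(\omega)^*$. Let the probe sidebands $\pm\omega$ be squeezed, with quadrature noise $f(\theta)=e^{-2r}\cos^2\theta+e^{2r}\sin^2\theta$. The limiting state in Result 1 has quadrature noise

$$
\Delta Y_{k\theta}^{\rm out}(\omega)=1+|S_{k2}(\omega)|^2\,[f(\theta)-1].\tag{14}
$$

If $\Sigma_1$ is deleted from Eq. (11), this reproduces the pump spectrum of Ref. [2]. The term $\Sigma_1$ is thus the entire correction to linearization for narrowband light.

For general couplings, linearization amounts to dropping $d_j$ and treating $\sigma^j_{De}$ and $\sigma^j_{DB}$ as boson operators. The Hamiltonian is then quadratic and conserves the number of excitations. Equation (5) follows at any bandwidth, with $\chi$ replaced by

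$$
\chi_{\rm lin}=\sum_j\frac{c_j^2}{\Gamma_j+i(\Delta_j-\omega+\Omega_j^2/\omega)} .\tag{15}
$$

This function also satisfies Eq. (8), and the parameters of Appendix C saturate Eq. (9). Result 2 therefore also holds for the broadband linearized theory. The same appendix bounds the error of that theory:

$$
|\chi-\chi_{\rm lin}|\le\epsilon\,{\rm Re}\,\chi_{\rm lin},\qquad \epsilon=\max_{k,j}\frac{|g_{kj}|^2}{\kappa_k\Gamma_j}.\tag{16}
$$

The term $1/N$ in Eq. (12) has a simple interpretation. An excited atom can return to the dark state by emitting into mode $b$, at the collective rate $Ng^2/\kappa$. It can also fall into the bright state by emitting into mode $d$, at the rate $g^2/\kappa$. The second process is the one behind vacuum-induced transparency [6], and here it is a loss. It exceeds the spontaneous-emission loss when $g^2>\kappa\Gamma$. In the sideband configuration the carriers shift this process out of the cavity resonance, much as in the dynamical suppression of spontaneous emission [12].

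The table evaluates the formulas for $C=167$ and $2\kappa=0.15\,\Gamma$, the values used in Ref. [2]. The overall optimum is $0.994$.

| $N$ | Resonant optimum, Eq. (12) | Sideband lower bound, Eq. (13), $\alpha^2=100$ |
|---|---|---|
| 1 | 0.249 | 0.974 |
| 10 | 0.822 | 0.991 |
| 100 | 0.975 | 0.993 |

For $r=3$, one atom can deliver at most about 1.2 dB of squeezing to the pump on resonance. In the sideband configuration it delivers more than 15 dB. The squeezed mode must then be centered on the cavity resonance rather than on the carrier.

Equal Rabi frequencies are not necessary. By Eq. (7), the transfer approaches completeness at any fixed ratio of Rabi frequencies once $C_{\min}\gg1$. The mode with the larger $C_k$ is detuned until $X_k=1+C_{\min}$.

Finally, the two outputs are entangled, although the search in Ref. [2] found no violation of the inequality of Duan et al. [13]. Consider one squeezed probe mode. In the setting of Eq. (14), take the symmetric combination of the two sidebands. Remove the phases of $S_{k2}$ by local rotations and put $t_k=|S_{k2}|$. For quadratures $x_k,p_k$ with unit vacuum variance, Eq. (6) gives

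$$
{\rm Var}(t_2x_1+t_1x_2)+{\rm Var}(t_2p_1-t_1p_2)=2(t_1^2+t_2^2)-4t_1^2t_2^2\,(1-e^{-2r}).
$$

Separable states give at least $2(t_1^2+t_2^2)$ [13]. The inequality is violated whenever $r>0$ and $t_1t_2\ne0$, as expected for squeezed light on a beam splitter [14].

## IV. Conclusions

For narrowband light, a cavity containing any number of dark-state atoms is an exactly passive linear device. On resonance the atom number limits the probe–pump transfer independently of the cooperation parameter. Sideband operation removes this limit and approaches the optimum for the model, even with a single atom.

Result 1 is a long-pulse limit, and we have not given its rate of convergence. Broadband squeezing is covered here only within linearization. Ground-state decoherence destroys the pure dark state on which the proofs rely and requires a separate treatment.

## Appendix A: Relaxation to the dark state

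We prove that $\|e^{\mathcal Lt}\rho-P\|_1\to0$ for every state $\rho$. As in the finite-dimensional theory of dark states [15], the main task is to exclude other invariant subspaces.

Let $\mathcal F$ be the space of vectors with finitely many photons. Let $\mathcal W\subset\mathcal F$ be the smallest subspace that contains $|O\rangle$ and is invariant under $K^\dagger$ and all adjoint jump operators. It is then invariant under $a_k^\dagger$, $\sigma^j_{eD}$ and $\sigma^j_{eB}$. We first show that $\mathcal W=\mathcal F$.

Equation (3) gives

$$
[K^\dagger,\sigma^j_{eD}]=(\Gamma_j-i\Delta_j)\sigma^j_{eD}-ic_jb^\dagger(\sigma^j_{DD}-\sigma^j_{ee})-i(\Omega_j+d_j^\dagger)\sigma^j_{BD}.
$$

So if $w\in\mathcal W$ has atom $j$ dark, then $(\Omega_j+d_j^\dagger)\sigma^j_{BD}w\in\mathcal W$. Treating the atoms one at a time, we find that the polynomial $f_0(a^\dagger)=\prod_j(\Omega_j+d_j^\dagger)$ maps all of $\mathcal F$ into $\mathcal W$.

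Let $\mathcal I$ be the linear space of polynomials $f(z_1,z_2)$ for which $f(a^\dagger)$ is nilpotent on $\mathcal F/\mathcal W$. It contains $f_0$. We claim that it is invariant under $\mathcal D=\sum_k(\kappa_k-i\delta_k)z_k\partial_k$. For $f\in\mathcal I$, set $F=f(a^\dagger)$ and

$$
J=[K^\dagger,F]=(\mathcal Df)(a^\dagger)-i\sum_{k,j}g_{kj}\sigma^j_{ek}\,(\partial_kf)(a^\dagger).\tag{A1}
$$

The operators $J$ and $F$ commute, so the argument of Jacobson's lemma [16] applies. Suppose $F^mJ^n=0$ on the quotient, with $m\ge1$. Commuting with $K^\dagger$ and multiplying from the left by $J^n$ gives $mF^{m-1}J^{2n+1}=0$. Iterating from $n=0$ shows that $J$ is nilpotent. The last term of Eq. (A1) commutes with $J$ and is nilpotent, because it raises the number of excited atoms. Hence $\mathcal Df\in\mathcal I$.

Every nonconstant monomial is an eigenvector of $\mathcal D$ with nonzero eigenvalue. A polynomial in $\mathcal D$ therefore maps $f_0$ to its constant term $\prod_j\Omega_j\ne0$. Thus $1\in\mathcal I$, which means $\mathcal W=\mathcal F$.

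Now consider the dynamics. Since $K^\dagger|O\rangle=0$, the expansion in quantum jumps gives $e^{\mathcal L^\dagger t}P\ge P$. So $e^{\mathcal L^\dagger t}P$ increases to an invariant operator $Q$ with $P\le Q\le1$.

If $Q\psi=0$, every term of that expansion vanishes on $\psi$. Then $\psi$ is orthogonal to all vectors $e^{-K^\dagger t_0}L^\dagger e^{-K^\dagger t_1}L'^\dagger\cdots|O\rangle$. Differentiating at zero times gives $\psi\perp\mathcal W$, so $\psi=0$. It follows that the kernel of $Q-P\ge0$ is spanned by $|O\rangle$.

Let $\rho$ have finite moments. The states $\rho(t)$ then have bounded mean photon number, so they lie in a trace-norm compact set. Moreover,

$$
{\rm Tr}\,(Q-P)\rho(t)={\rm Tr}\,Q\rho-{\rm Tr}\,P\rho(t)\to0 .
$$

Every limit point is therefore $P$. Such initial states are dense and $e^{\mathcal Lt}$ is a contraction, which completes the proof. By linearity, $\|e^{\mathcal Lt}Y\|_1\to0$ for every traceless trace-class operator $Y$.

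## Appendix B: The output state

Start with coherent inputs of amplitudes $\beta_l\in\mathbb C^2$, and choose test vectors $\zeta_l\in\mathbb C^2$. Put

$$
p(t)=T^{-1/2}\sum_l\beta_le^{-i\nu_lt},\qquad q(t)=T^{-1/2}\sum_l\zeta_le^{-i\nu_lt}.
$$

Multiply the total state at time $t$ by $\exp\int_0^t(q\cdot a^{{\rm out}\dagger}-{\rm H.c.})\,dt'$ and trace over the outside fields. Call the result $X(t)$. Then $X(0)=P$, and ${\rm Tr}\,X(T)$ is the characteristic function of the output modes.

A coherent input replaces $L_k$ by $L_k+p_k$ and $K$ by $K+p\cdot L^\dagger+|p|^2/2$ [9]. The exponential adds $-q^*\cdot(L+p)X+X(L+p)^\dagger\cdot q-|q|^2X/2$ to $\dot X$. Hence $\dot X=(\mathcal L+\mathcal V+s)X$, with

$$
\mathcal VX=\sum_k\left[(p_k-q_k)^*L_kX+(p_k+q_k)XL_k^\dagger-p_kL_k^\dagger X-p_k^*XL_k\right],
$$

$$
s=p^*\cdot q-q^*\cdot p-\tfrac12|q|^2 .
$$

The propagator of this equation consists of unitary evolution, multiplication by a unitary and a partial trace. It is therefore a trace-norm contraction.

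We construct an approximate solution. Second-order expansions of this kind also underlie Gaussian limit theorems for the outputs of finite open systems [17]. All estimates below are in trace norm and uniform in $t$, at fixed $\beta_l$ and $\zeta_l$. Define

$$
|\psi(t)\rangle=-T^{-1/2}\sum_le^{-i\nu_lt}(K-i\nu_l)^{-1}\beta_l\cdot L^\dagger|O\rangle,\qquad X^{(1)}=|\psi\rangle\langle O|+|O\rangle\langle\psi| .
$$

Then $\dot X^{(1)}=\mathcal LX^{(1)}+\mathcal VP$. By Eq. (4),

$$
\ell\equiv s+{\rm Tr}\,\mathcal VX^{(1)}=\tilde p^*\cdot q-q^*\cdot\tilde p-\tfrac12|q|^2,\qquad \tilde p=T^{-1/2}\sum_lS(\nu_l)\beta_le^{-i\nu_lt}.
$$

The function $w(t)=\exp\int_0^t\ell\,dt'$ satisfies $|w|\le1$. By orthogonality of the Fourier modes, $w(T)$ is the characteristic function of the coherent state with amplitudes $S(\nu_l)\beta_l$.

The remaining second-order term is a finite sum,

$$
Y(t)=\mathcal VX^{(1)}-P\,{\rm Tr}\,\mathcal VX^{(1)}=\frac1T\sum_me^{-i\theta_mt}\,Y_m .
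$$

The $\theta_m$ are real. Each $Y_m$ is traceless and of finite rank, has photon-number moments bounded in $T$, and tends to a limit $Y_m^\infty$. For fixed $\tau$, put

$$
X^{(2)}(t)=\int_0^\tau e^{\mathcal Lt'}\,Y(t-t')\,dt',
$$

which satisfies $\dot X^{(2)}-\mathcal LX^{(2)}=Y(t)-e^{\mathcal L\tau}Y(t-\tau)$.

The moment bounds give $X^{(2)}=O(T^{-1})$ and $\mathcal VX^{(2)}=O(T^{-3/2})$. For $\tilde X=w\,(P+X^{(1)}+X^{(2)})$, direct substitution yields

$$
\dot{\tilde X}-(\mathcal L+\mathcal V+s)\tilde X=-w\,e^{\mathcal L\tau}Y(t-\tau)+O(T^{-3/2}).
$$

Integrating over $[0,T]$ with the contractive propagator gives

$$
\limsup_{T\to\infty}\|X(T)-w(T)P\|_1\le\sum_m\|e^{\mathcal L\tau}Y_m^\infty\|_1 .
$$

By Appendix A, the right side vanishes as $\tau\to\infty$.

The characteristic function thus converges pointwise to that of the coherent state with amplitudes $S(\omega_l)\beta_l$. The overlap of the output with this coherent state is a Gaussian-weighted integral of the characteristic function. It tends to one by dominated convergence, which implies convergence in trace norm.

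This proves Eq. (6) for coherent inputs. Linear combinations of coherent projectors are dense in the trace class, because a bounded operator with vanishing coherent-state expectations is zero. All the channels involved are contractions, so convergence extends to every input. Density of sums of product operators extends it to inputs entangled with a reference.

## Appendix C: Linearization error and the optimal configuration

For vectors $y,y'$ in the space of $A$ that are orthogonal to $\ker M$,

$$
|\langle y'|A^{-1}|y\rangle|\le\|M^{-1/2}y'\|\,\|M^{-1/2}y\| .\tag{C1}
$$

To see this, put $\phi=A^{-1}y$. Then $\|M^{1/2}\phi\|^2={\rm Re}\langle\phi|y\rangle\le\|M^{1/2}\phi\|\,\|M^{-1/2}y\|$, and a second use of Cauchy–Schwarz gives Eq. (C1).

Take $\omega\ne0$ and define

$$
x_j=\frac{c_j}{\Gamma_j+i(\Delta_j-\omega+\Omega_j^2/\omega)},\qquad
\phi_0=\sum_jx_j\Big(\sigma^j_{eD}+\frac{\Omega_j}{\omega}\sigma^j_{BD}\Big)|O\rangle,\qquad
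y=\sum_jx_jd_j^\dagger\sigma^j_{BD}|O\rangle .
$$

Equation (3) gives $A\phi_0=v+iy$. In the photon-number and $D,B,e$ basis, $A$ is a symmetric matrix. Write $(\cdot,\cdot)$ for the bilinear product in this basis. Since $(y,\phi_0)=0$ and $(v,\phi_0)=\chi_{\rm lin}$,

$$
\chi=(A\phi_0-iy,\ \phi_0-iA^{-1}y)=\chi_{\rm lin}-(y,A^{-1}y).\tag{C2}
$$

The coefficient of $a_k$ in $d_j$ is $|g_{kj}\langle k|B_j\rangle|$. Therefore

$$
\|M^{-1/2}y\|^2\le\epsilon\sum_j\Gamma_j|x_j|^2=\epsilon\,{\rm Re}\,\chi_{\rm lin},
$$

and Eq. (16) follows from Eq. (C1).

To approach Eq. (7), fix the differences $\delta_k-\omega$ so that the $X_k$ maximize Eq. (9). Then choose

$$
\Delta_j=\omega-\frac{\Omega_j^2}{\omega}+\vartheta\,\Gamma_j,\qquad \vartheta=-\chi_0\,{\rm Im}\sum_k\frac{u_k^2}{\lambda_k}.
$$

For identical atoms this is one common detuning. Now $\chi_{\rm lin}=\chi_0/(1+i\vartheta)$, and this value of $\chi$ would give equality in Eq. (9). It remains to make the last term of Eq. (C2) vanish.

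Multiply $\alpha$ and $\omega$ by a common factor $\Lambda$, keeping the prescriptions above. The quantities $c_j$, $d_j$, $x_j$ and $y$ do not change. We have $A=i\Lambda A_0+A_1$, with $A_0$ and $A_1$ independent of $\Lambda$ and

$$
\Lambda A_0=\omega\Big(\sum_ka_k^\dagger a_k-1\Big)+\sum_j\Big[\Big(\omega-\frac{\Omega_j^2}\omega\Big)\sigma^j_{ee}+\Omega_j(\sigma^j_{eB}+\sigma^j_{Be})\Big].
$$

On each pair $a_k^\dagger\sigma^j_{eD}|O\rangle$, $a_k^\dagger\sigma^j_{BD}|O\rangle$, this is a $2\times2$ matrix with determinant $-\Omega_j^2\neq0$. The vector $y$ lies in the span of these pairs, so $\xi=(i\Lambda A_0)^{-1}y=O(1/\Lambda)$ exists in that span. Then

$$
(y,A^{-1}y)=(y,\xi)-(y,A^{-1}A_1\xi).
$$

Every component of $A_1\xi$ contains a photon or an excited atom, since absorbing the photon excites an atom. Equation (C1) therefore applies, and both terms are $O(1/\Lambda)$. Thus $\chi\to\chi_0/(1+i\vartheta)$, which completes Result 2.

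## Appendix D: Bounds for identical atoms

*Convergence.* Keep the states with at most $n$ photons in mode $d$, which amounts to setting $\Sigma_{n+1}=0$. Let $\phi^{(n)}$ and $\chi^{(n)}$ be the truncated versions of $\phi=A^{-1}v$ and $\chi$. The symmetry of $A$ gives

$$
\chi^{(n)}-\chi=ig\sqrt{n+1}\;\phi_{B,n+1}\,\phi^{(n)}_{e,n}.
$$

The argument for Eq. (8) gives $\langle M\rangle\le\chi_0$ for both vectors. Hence $|\chi^{(n)}-\chi|\le g\chi_0/\sqrt{\kappa(\Gamma+n\kappa)}\to0$. It suffices to prove the bounds for truncations of depth at least three. In these, all $Z_n$ and $\Sigma_n$ have nonnegative real parts.

*Sideband configuration.* Here $\mu_0+\Omega^2/\mu_0=0$, $\mu_1=\kappa$ and $\mu_2=2\kappa+i\Omega$. Thus $|\Sigma_2|\le g^2/\kappa$, and

$$
|\Sigma_1|\le\frac{g^2|Z_1|}{\Omega^2}\le\frac{\Gamma+\kappa+G^2/\Omega+g^2/\kappa}{\alpha^2}.
$$

Equation (11) reads $\eta=|1+\kappa(\Gamma+\Sigma_1)/G^2|^{-2}$, and Eq. (13) follows.

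*Resonant configuration.* Use units with $\kappa=1$, and take $\omega>0$ by symmetry. With $q=1+\omega^2$, Eq. (11) gives $\eta\le G^4/|qZ|^2$, with equality for $\alpha_1=\alpha_2$. Put $s_n=q\,{\rm Re}\,\Sigma_n$ and $z_n=q\,{\rm Re}\,Z_n$.

The function $1/{\rm Re}(1/z)=|z|^2/{\rm Re}\,z$ is subadditive on the right half plane. Also $(n^2+\omega^2)/n\le nq$. Applied to Eq. (10), these facts give

$$
z_n\ge\Gamma+q+\frac{G^2}{n+1}+s_{n+1},\qquad g^2-s_n\le\frac{g^2\Omega^2}{nz_n+\Omega^2}.\tag{D1}
$$

Consider next the convex cone ${\rm Re}\,z\ge0$, ${\rm Im}\,z\ge-\omega\,{\rm Re}\,z/(1+\Gamma)$. If it contains $\Sigma_{n+1}$, it contains $Z_n$. Then $\mu_n+\Omega^2/Z_n$ lies in the conjugate cone, so $\Sigma_n$ lies in the original one. By induction it contains $\Sigma_1$. Consequently

$$
{\rm Re}\,qZ=q\Gamma+G^2+s_1,\qquad {\rm Im}\,qZ\ge\frac{q(\Omega^2-\omega^2)}\omega+\omega\Big(G^2-\frac{g^2}{1+\Gamma}\Big),\tag{D2}
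$$

where the inequality holds whenever $s_1\le g^2$.

*The bound for all parameters.* We show that $|qZ|\ge R'\equiv G^2+g^2/2$. This is immediate if $s_1\ge g^2/2$. Otherwise put $m=\Omega^2/z_1$. Equation (D1) gives $s_1\ge g^2/(1+m)$, so $m>1$ and $g^2/2-s_1\le mg^2/4$. It also gives $\Omega^2-\omega^2\ge mG^2/2$. Since $q\ge2\omega$, Eq. (D2) yields ${\rm Im}\,qZ\ge mG^2$. Using $R'\le3G^2/2$,

$$
|qZ|^2\ge R'^2-\tfrac34mG^4+m^2G^4\ge R'^2 .
$$

Hence $\eta\le(1+1/2N)^{-2}$.

*The sharp bound.* Assume $N\Gamma\ge4$. We show that $|qZ|\ge R\equiv\Gamma+G^2+g^2$.

We apply Eq. (D1) three times. First, $3z_3\ge g^2/2$ gives $s_3\ge g^2-2\Omega^2$. Second, $2z_2+\Omega^2\ge g^2/2+s_3/2+\Omega^2\ge g^2$ gives $s_2\ge g^2-\Omega^2$. Third, $z_1+\Omega^2\ge\Gamma+G^2/2+g^2$. The deficit $h=g^2-s_1$ therefore satisfies

$$
h\le\frac{2\Omega^2}{N+2},\qquad 2Rh\le4\Omega^2G^2\,\frac{N+1}{N(N+2)} .\tag{D3}
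$$

Now ${\rm Re}\,qZ=R+\Gamma\omega^2-h$, so the claim holds if $h\le\Gamma\omega^2$. Otherwise $s_1<g^2$ and $\omega^2<2\Omega^2/[(N+2)\Gamma]$. Equation (D2) and the inequality $(x+y)^2\ge4xy$ then give

$$
({\rm Im}\,qZ)^2\ge4\Omega^2G^2\left[1-\frac2{(N+2)\Gamma}\right]\left[1-\frac1{N(1+\Gamma)}\right].
$$

For $N=1$ the product of the brackets is at least $\frac56\cdot\frac45=\frac23$. For $N\ge2$ it is at least $\frac12\cdot\frac56>\frac38$. In both cases it is at least $(N+1)/[N(N+2)]$. By Eq. (D3), $({\rm Im}\,qZ)^2\ge2Rh$. Since $h\le g^2<R$,

$$
|qZ|^2\ge(R-h)^2+2Rh\ge R^2 .
$$

To see that the bound is sharp, take $\alpha_1=\alpha_2$, let $\Omega\to0$, and then let $\omega\to0$. Because ${\rm Re}\,Z_1\ge1$, we have $\Sigma_1\to g^2$ and $qZ\to R$. The supremum of $\eta$ is therefore $G^4/R^2$, which is Eq. (12).
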